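\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\arabic{section}.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\thepunct.~#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}
\def\frgl{\mathfrak{gl}}
\def\kos{/\!\!/}
\def\ov{\overline}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\corr{\;\longleftrightarrow\;}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\Large\bf
The Casimir operator and the action of the overalgebra $\frgl_4$
in the Fourier transform on $\GL_2$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Neretin showed that the Fourier transforms on $\GL_2(\R)$ and
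$\GL_2(\C)$ convert the action of the overalgebra $\frgl_4$ into explicit
differential-difference operators. We derive all his formulas from two
applications of the Leibniz rule. The first gives the Fourier images of
multiplications by the entries of a matrix and of its inverse. The second
expresses the off-diagonal blocks of $\frgl_4$ through commutators of these
multiplications with the Casimir operator. In the Fourier image, such a
commutator only puts a linear factor in front of each shift.}

\section{The statement of the note}

\punct{The principal series.}
We keep the normalizations of \cite{Ner-GL2}. Let $G=\GL_2(\R)$. For $\nu\in\C$
and $\epsilon\in\Z_2$ put $x^{\nu\kos\epsilon}:=|x|^\nu\sgn(x)^\epsilon$. Then
\begin{equation}
x\cdot x^{\nu\kos\epsilon}=x^{\nu+1\kos\epsilon+1},
\qquad
x\frac d{dx}\,x^{\nu\kos\epsilon}=\nu\,x^{\nu\kos\epsilon}.
\label{eq:power}
\end{equation}
To a matrix $X=(x_{ij})\in G$ and a point $t\in\R$ we attach the quantities
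$$
u=x_{11}+tx_{21},\qquad z=\frac{x_{12}+tx_{22}}u,\qquad w=\frac{\det X}u .
$$
The {\it principal series} (see, e.g., \cite{GGV}) consists of the representations
\begin{equation}
T_\mu(X)\phi(t)=\phi(z)\,u^{-1/2+\mu_1\kos\epsilon_1}\,w^{1/2+\mu_2\kos\epsilon_2},
\label{eq:T}
\end{equation}
where $\mu=(\mu_1,\epsilon_1;\mu_2,\epsilon_2)\in(\C\times\Z_2)^2$.
Throughout the note
$$
\lambda:=\mu_1-\mu_2 .
$$
Differentiating (\ref{eq:T}) at $X=1$ along the matrix units $I_{ij}$, we get
operators $L_{ij}=L_{ij}(t;\mu_1,\mu_2)$:
\begin{equation}
\begin{aligned}
L_{11}&=-t\partial_t+\mu_1-\tfrac12,\qquad & L_{12}&=\partial_t,\\
L_{21}&=-t^2\partial_t+(\lambda-1)t,\qquad & L_{22}&=t\partial_t+\mu_2+\tfrac12 .
\end{aligned}
\label{eq:L}
\end{equation}

\punct{The Fourier transform.}
Let $d^\times X=(\det X)^{-2}\prod dx_{ij}$ be the Haar measure. The Fourier
transform of $F\in C_0^\infty(G)$ is the family of operators
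$T_\mu(F)=\int F(X)\,T_\mu(X)\,d^\times X$. We describe it by the kernels $K_F$,
\begin{equation}
\int_\R K_F(t,s|\mu)\,\phi(s)\,ds=\int_G F(X)\,T_\mu(X)\phi(t)\,d^\times X .
\label{eq:K}
\end{equation}
They are smooth in $t$, $s$ and entire in $\mu_1$, $\mu_2$, see
Subsect.~\ref{ss:prelim}. We write
$$
\mathcal D\corr\mathcal E
\qquad\text{if}\qquad
K_{\mathcal DF}=\mathcal E K_F\quad\text{for all $F\in C_0^\infty(G)$},
$$
and call $\mathcal E$ the {\it image} of $\mathcal D$. This correspondence respects
sums and products. The operators $\mathcal E$ below have $\lambda$ in the
denominator, so the equalities are equalities of meromorphic functions. Their
left-hand sides are entire, hence the singularities of $\mathcal EK_F$ at
$\lambda=0$ are removable.

\punct{The overalgebra.}
For $\sigma\in i\R$, the formula
\begin{multline}
U_\sigma(g)F(X)=F\bigl((A+XC)^{-1}(B+XD)\bigr)
\times\\\times
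\Bigl|\frac{\det(A+XC)\det(B+XD)}{\det X\,\det g}\Bigr|^{\sigma-1},
\qquad g=\begin{pmatrix}A&B\\C&D\end{pmatrix},
\label{eq:U}
\end{multline}
defines a unitary representation of $\GL_4(\R)$ in $L^2(G)$. It is a degenerate
principal series representation, written in the chart $G$ of the Grassmannian of
planes in $\R^4$.

For a matrix-valued function $M=(m_{ij})$ on $G$, let $\partial_M$ be the vector
field $\sum m_{ij}\,\partial/\partial x_{ij}$. Expanding (\ref{eq:U}) to the first
order at $g=1$, we see that the Lie algebra $\frgl_4$ acts in $C_0^\infty(G)$ by
\begin{equation}
e\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\partial_{B+XD-AX-XCX}+(\sigma-1)\tr\bigl(XC+X^{-1}B\bigr).
\label{eq:e}
\end{equation}
From now on $\sigma$ may be any complex number. The operators (\ref{eq:e})
attached to the $16$ matrix units are denoted by $e_{kl}$. The problem is to find
their images $E_{kl}$.

\punct{Formulas.}
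Let $V_j^\pm$, where $j=1,2$, be the operator that replaces the arguments
$(\mu_j,\epsilon_j)$ of a kernel by $(\mu_j\pm1,\epsilon_j+1)$. Consider two
matrices of differential operators,
$$
P=\frac1\lambda
\begin{pmatrix}\lambda-t\partial_t&s(\lambda-t\partial_t)\\
\partial_t&s\partial_t\end{pmatrix},
\qquad
Q=\frac1\lambda
\begin{pmatrix}-t\partial_s&-t(\lambda+s\partial_s)\\
\partial_s&\lambda+s\partial_s\end{pmatrix}.
$$
For any $2\times2$ matrix put
$\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\circ}:=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}$.

\begin{theorem}[Neretin \cite{Ner-GL2}]
\label{th:R}
For $i,j\in\{1,2\}$ we have
\begin{align}
E_{ij}&=L_{ij}(t;\mu_1,\mu_2),\qquad E_{i+2,j+2}=L_{ij}(s;-\mu_1,-\mu_2),
\label{eq:AD}\\
E_{i+2,j}&=(\tfrac12+\sigma+\mu_1)\,P_{ji}\,V_1^+
+(\tfrac12+\sigma+\mu_2)\,Q_{ji}\,V_2^+,
\label{eq:C}\\
E_{i,j+2}&=(\tfrac12+\sigma-\mu_1)\,Q^\circ_{ji}\,V_1^-
+(\tfrac12+\sigma-\mu_2)\,P^\circ_{ji}\,V_2^- .
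\label{eq:B}
\end{align}
\end{theorem}

Taking $i=1$, $j=2$, we get the two principal formulas of \cite{Ner-GL2}:
\begin{align*}
E_{14}&=\frac{\mu_1-\frac12-\sigma}{\mu_1-\mu_2}\,\partial_s V_1^-
+\frac{\mu_2-\frac12-\sigma}{\mu_1-\mu_2}\,\partial_t V_2^-,\\
E_{32}&=\frac{\mu_1+\frac12+\sigma}{\mu_1-\mu_2}\,\partial_t V_1^+
+\frac{\mu_2+\frac12+\sigma}{\mu_1-\mu_2}\,\partial_s V_2^+ .
\end{align*}
The other ones are spelled out in Subsect.~\ref{ss:table}.

\punct{Formulas for $\GL_2(\C)$.}
For $\nu-\nu'\in\Z$ and $x\in\C^\times$ put
$x^{\nu\|\nu'}:=|x|^{2\nu}\,\ov x^{\,\nu'-\nu}$. Now
$\mu=(\mu_1,\mu_1';\mu_2,\mu_2')\in\C^4$ with $\mu_j-\mu_j'\in\Z$, and
$$
T_\mu(X)\phi(t)=\phi(z)\,u^{-1/2+\mu_1\|-1/2+\mu_1'}\,w^{1/2+\mu_2\|1/2+\mu_2'}.
$$
The kernel $K_F$ is defined by (\ref{eq:K}), with the Lebesgue measure $ds$ on $\C$
and the Haar measure of density $|\det X|^{-4}$. In (\ref{eq:U}) the factor
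$|\cdot|^{\sigma-1}$ is replaced by $(\cdot)^{\sigma-1\|\sigma'-1}$. A matrix
$(y_{kl})\in\frgl_4(\C)$ then acts by
$\sum(y_{kl}\,e_{kl}+\ov y_{kl}\,\ov e_{kl})$. Here $e_{kl}$ is given by
(\ref{eq:e}) with holomorphic derivatives, and $\ov e_{kl}$ is the same expression
in $\ov x_{ij}$, $\partial/\partial\ov x_{ij}$, $\sigma'$. These operators generate
the action of $\frgl_4\oplus\frgl_4$, and they make sense for all
$\sigma,\sigma'\in\C$.

\begin{theorem}[Neretin \cite{Ner-GL2}]
\label{th:C}
The images of $e_{kl}$ are given by {\rm(\ref{eq:AD})--(\ref{eq:B})}, where
$\partial_t$, $\partial_s$ are holomorphic derivatives and $V_j^\pm$ shifts only
$\mu_j$. The images of $\ov e_{kl}$ are the same expressions in $\ov t$, $\ov s$,
$\mu_1'$, $\mu_2'$, $\sigma'$, with shifts of $\mu_j'$.
\end{theorem}

\punct{Remarks on earlier work.}
The problem of writing the action of an overalgebra in a Plancherel decomposition
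was posed in \cite{Ner-over}. The proof of the theorems above in \cite{Ner-GL2}
works with a triple integral for $K_F$. The expressions for $E_{14}$ and $E_{32}$
are given in advance and are reduced to four integral identities. Each of these
needs its own relation between partial derivatives and an integration by parts.
The six remaining off-diagonal generators are then to be found by computing
commutators.

The images of the multiplications by $x_{ij}$ and $(\det X)^{-1}$ (Lemma
\ref{l:mult} below) are also due to Neretin, \cite[Theorem 1a]{Ner-oper}. There
the images of $x_{ij}$ are extracted from the table of \cite{Ner-GL2}, with the
comment that adapting the original arguments to a direct proof saves little.

We go in the opposite direction. Lemma \ref{l:mult} comes from differentiating
(\ref{eq:T}) once in $t$, and all eight off-diagonal generators follow from it at
the same time. The answer need not be known beforehand, and the integral for $K_F$
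serves only to see that $K_F$ is smooth and entire. The argument also explains the
factors $\frac12+\sigma\pm\mu_j$: apart from $\sigma$, each is half the increment
of the Casimir eigenvalue under the shift $V_j^\pm$.

Two ideas are borrowed. Differential-difference relations for the kernel of an
intertwining transform are the basis of Molchanov's paper \cite{Mol} and of
Neretin's treatment of spherical harmonics \cite{Ner-sphere}. Writing the action of
a Lie algebra as the commutator of a Casimir operator with a multiplication is the
spectrum generating method of Branson, \'Olafsson, and {\O}rsted \cite{BOO}, see
also \cite{FO}. They use it for the decomposition under a maximal compact subgroup.
Our Lemma \ref{l:casimir} is its counterpart for the non-compact subgroup
$G\times G$. No result of the papers mentioned in this subsection is used in the
proofs.

\section{Calculations}

\punct{Preliminary remarks.}\label{ss:prelim}
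In the right-hand side of (\ref{eq:K}), take $s=z$ as a variable instead of
$x_{12}$. Then $x_{12}=su-tx_{22}$, $dx_{12}=|u|\,ds$, $w=x_{22}-sx_{21}$, and
$$
K_F(t,s|\mu)=\int_{\R^3} F(X)\,u^{-3/2+\mu_1\kos\epsilon_1}\,
w^{-3/2+\mu_2\kos\epsilon_2}\,dx_{11}\,dx_{21}\,dx_{22}.
$$
Let $t$, $s$ be bounded. On the support of $F$, the numbers $u$, $w$ are bounded
and $uw=\det X$ is separated from $0$. Thus $u$, $w$ stay in a compact subset of
$\R\setminus0$, and $K_F$ is smooth in $t$, $s$ and entire in $\mu_1$, $\mu_2$.

The kernel is determined by (\ref{eq:K}) with $\phi\in C_0^\infty(\R)$, and below
we take only such $\phi$. If $u=0$ at a point $(X,t)$, then $x_{12}+tx_{22}\ne0$
there, so $\phi(z)$ vanishes near this point. Hence $T_\mu(X)\phi(t)$ is smooth on
$G\times\R$, and (\ref{eq:K}) can be differentiated under the integral sign.

The diagonal blocks are standard. By the invariance of the Haar measure, the
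Fourier transform of $F(A^{-1}XD)$ is $T_\mu(A)\,T_\mu(F)\,T_\mu(D)^{-1}$. Therefore
$$
T_\mu(e_{ij}F)=L_{ij}\,T_\mu(F),\qquad
T_\mu(e_{i+2,j+2}F)=-T_\mu(F)\,L_{ij}.
$$
By (\ref{eq:L}), the formal transpose of $-L_{ij}(s;\mu_1,\mu_2)$ is
$L_{ij}(s;-\mu_1,-\mu_2)$. This proves (\ref{eq:AD}).

In particular, for the Casimir operator of the upper left block we get the familiar
eigenvalue:
\begin{equation}
\Omega:=\sum_{i,j\le2}e_{ij}e_{ji}\corr\omega:=\mu_1^2+\mu_2^2-\tfrac12 .
\label{eq:omega}
\end{equation}
Indeed, in terms of $y=t\partial_t+\frac12$ the sum $\sum L_{ij}L_{ji}$ is
$$
(\mu_1-y)^2+(\mu_2+y)^2+(y+\tfrac12)(\lambda-y-\tfrac12)
+(y-\tfrac12)(\lambda-y+\tfrac12)=\omega .
$$

\punct{Multiplication by matrix entries.}

\begin{lemma}
\label{l:mult}
For the operators of multiplication by the entries of $X$ and $X^{-1}$ we have,
entry by entry,
$$
X\corr P\,V_1^++Q\,V_2^+,\qquad\qquad X^{-1}\corr Q^\circ\,V_1^-+P^\circ\,V_2^- .
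$$
\end{lemma}

{\sc Proof.} By (\ref{eq:power}) and (\ref{eq:T}), inserting a factor $u^{\pm1}$,
$w^{\pm1}$, or $z$ in the right-hand side of (\ref{eq:K}) amounts to applying
$V_1^\pm$, $V_2^\pm$, or multiplication by $s$ to $K_F$, respectively.

Since $\partial_tu=x_{21}$, $\partial_tw=-wx_{21}/u$, and $\partial_tz=w/u$, the
Leibniz rule gives
\begin{equation}
\partial_t\bigl(u\cdot T_\mu(X)\phi\bigr)
=\lambda\,x_{21}\cdot T_\mu(X)\phi+w\cdot T_\mu(X)\phi' .
\label{eq:key}
\end{equation}
Integrate this against $F$. Replacing $\phi$ by $\phi'$ amounts to applying
$-\partial_s$ to the kernel, so
$\partial_tV_1^+K_F=\lambda K_{x_{21}F}-\partial_sV_2^+K_F$, i.e.,
$$
K_{x_{21}F}=\lambda^{-1}\bigl(\partial_tV_1^++\partial_sV_2^+\bigr)K_F .
$$
The definitions of $u$, $w$, $z$ can be rewritten as
$$
x_{11}=u-tx_{21},\qquad x_{22}=w+zx_{21},\qquad x_{12}=zu-tx_{22}.
$$
Hence
\begin{gather*}
K_{x_{11}F}=V_1^+K_F-tK_{x_{21}F},\qquad K_{x_{22}F}=V_2^+K_F+sK_{x_{21}F},\\
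K_{x_{12}F}=sV_1^+K_F-tK_{x_{22}F}.
\end{gather*}
These four equalities are the four entries of the first correspondence. The second
correspondence follows from the first, because $X^{-1}=X^\circ(\det X)^{-1}$ and
$(\det X)^{-1}=u^{-1}w^{-1}\corr V_1^-V_2^-$.
\hfill$\square$

\punct{The commutator with the Casimir operator.}

\begin{lemma}
\label{l:casimir}
Let $f$ be the operator of multiplication by $\tr(XC+X^{-1}B)$. Then
$$
e\begin{pmatrix}0&B\\C&0\end{pmatrix}=\sigma f-\tfrac12[\Omega,f].
$$
\end{lemma}

{\sc Proof.} For $i,j\le2$ the operator $e_{ij}$ is the vector field
$-\partial_{I_{ij}X}$, so
$$
e_{ij}(X)=-I_{ij}X,\qquad e_{ij}(X^{-1})=X^{-1}I_{ij}.
$$
Since $\sum I_{ij}I_{ji}$ is twice the unit matrix, $\Omega(f)=2f$. Also,
$e_{ij}(f)=\tr(I_{ij}N)=N_{ji}$, where $N=BX^{-1}-XC$. By the Leibniz rule,
$$
\tfrac12[\Omega,f]=\tfrac12\,\Omega(f)+\sum_{i,j\le2} e_{ij}(f)\,e_{ji}
=f-\partial_{NX}=f-\partial_{B-XCX}.
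$$
Thus $\sigma f-\frac12[\Omega,f]=\partial_{B-XCX}+(\sigma-1)f$, which is
(\ref{eq:e}) for $A=D=0$.
\hfill$\square$

\punct{The end of the proof of Theorem \ref{th:R}.}\label{ss:end}
By Lemma \ref{l:casimir} and (\ref{eq:omega}), if $f\corr\widehat f$, then the
corresponding element of $\frgl_4$ has the image
$\sigma\widehat f-\frac12[\omega,\widehat f\,]$. The function $\omega$ commutes
with the entries of $P$ and $Q$, and for $k=1,2$
$$
\sigma V_k^\pm-\tfrac12[\omega,V_k^\pm]
=\Bigl(\sigma+\frac{(\mu_k\pm1)^2-\mu_k^2}2\Bigr)V_k^\pm
=\bigl(\tfrac12+\sigma\pm\mu_k\bigr)V_k^\pm .
$$
So {\it we must take $\widehat f$ from Lemma {\rm\ref{l:mult}} and put the factor
$\frac12+\sigma\pm\mu_k$ in front of each shift $V_k^\pm$.} For $e_{i+2,j}$ we have
$f=x_{ji}$, and this gives (\ref{eq:C}). For $e_{i,j+2}$ we have $f=(X^{-1})_{ji}$,
and this gives (\ref{eq:B}).
\hfill$\square$

\smallskip

{\sc Remark.} Lemma \ref{l:casimir} holds for $\GL_n\times\GL_n\subset\GL_{2n}$ with
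the same proof. The number $\sigma-1$ in (\ref{eq:U}), (\ref{eq:e}) becomes
$\sigma-n/2$, and $\Omega(f)=nf$. Thus for every $n$ the problem about the
overalgebra reduces to finding the images of multiplications by the entries of
$X^{\pm1}$.

\punct{Table of formulas.}\label{ss:table}
Put $a_k=(\frac12+\sigma+\mu_k)/\lambda$ and $b_k=(\frac12+\sigma-\mu_k)/\lambda$.
Written entry by entry, (\ref{eq:C}) and (\ref{eq:B}) are
\begin{align*}
E_{31}&=a_1(\lambda-t\partial_t)V_1^+-a_2\,t\partial_sV_2^+,\\
E_{32}&=a_1\,\partial_tV_1^++a_2\,\partial_sV_2^+,\\
E_{41}&=a_1\,s(\lambda-t\partial_t)V_1^+-a_2\,t(\lambda+s\partial_s)V_2^+,\\
E_{42}&=a_1\,s\partial_tV_1^++a_2(\lambda+s\partial_s)V_2^+,\\[4pt]
E_{13}&=b_1(\lambda+s\partial_s)V_1^-+b_2\,s\partial_tV_2^-,\\
E_{14}&=-b_1\,\partial_sV_1^--b_2\,\partial_tV_2^-,\\
E_{23}&=b_1\,t(\lambda+s\partial_s)V_1^--b_2\,s(\lambda-t\partial_t)V_2^-,\\
E_{24}&=-b_1\,t\partial_sV_1^-+b_2(\lambda-t\partial_t)V_2^- .
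\end{align*}
This is the table of \cite[Subsect.~2.5]{Ner-GL2}, except that the coefficient of
$V_2^-$ in $E_{24}$ is misprinted in the arXiv text. The expression above equals
$[E_{21},E_{14}]$, as it should. For $\sigma=1$ we have
$e_{i,j+2}=\partial/\partial x_{ij}$, and the last four lines become
\cite[Theorem 1b]{Ner-oper}.

\punct{The case of $\GL_2(\C)$.}
Let us prove Theorem \ref{th:C}. With holomorphic derivatives, the rules
(\ref{eq:power}) take the form
$$
x\cdot x^{\nu\|\nu'}=x^{\nu+1\|\nu'},\qquad
x\frac\partial{\partial x}\,x^{\nu\|\nu'}=\nu\,x^{\nu\|\nu'}.
$$
In Subsect.~\ref{ss:prelim} the Jacobian $|u|$ becomes $|u|^2$, and the regularity
argument is unchanged. Differentiate $T_\mu(A)\,T_\mu(F)\,T_\mu(D)^{-1}$ at $A=D=1$
and take the complex-linear part. This gives (\ref{eq:AD}), and hence
(\ref{eq:omega}).

The functions $u$, $w$, $z$ are holomorphic in $t$, so (\ref{eq:key}) holds with
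$\phi'=\partial\phi/\partial t$, and Lemma \ref{l:mult} follows as before. Lemma
\ref{l:casimir} is an identity between holomorphic differential operators.
Therefore Subsect.~\ref{ss:end} gives (\ref{eq:C}) and (\ref{eq:B}).

For $\ov e_{kl}$ we use the rules
$\ov x\cdot x^{\nu\|\nu'}=x^{\nu\|\nu'+1}$ and
$\ov x\,\frac{\partial}{\partial\ov x}\,x^{\nu\|\nu'}=\nu'x^{\nu\|\nu'}$, and
repeat the argument with $\ov X$, $\ov t$, $\ov s$, $\mu_j'$, $\sigma'$ in place of
$X$, $t$, $s$, $\mu_j$, $\sigma$.
\hfill$\square$

\smallskip

{\sc Remark.} In the arXiv text of \cite{Ner-GL2}, the two summands of the complex
$E_{14}$, and also those of $\ov E_{14}$, are joined by a minus sign. The sign
should be a plus, as in the real case.

\begin{thebibliography}{9}

\bibitem{BOO}
Branson T., \'Olafsson G., {\O}rsted B., {\it Spectrum generating operators and
intertwining operators for representations induced from a maximal parabolic
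subgroup.} J. Funct. Anal. 135 (1996), 163--205.

\bibitem{FO}
Frahm J., {\O}rsted B., {\it The compact picture of symmetry breaking operators for
rank one orthogonal and unitary groups.} arXiv:1404.1171.

\bibitem{GGV}
Gelfand I.~M., Graev M.~I., Vilenkin N.~Ya., {\it Generalized functions, Vol.~5.
Integral geometry and representation theory.} Academic Press, 1966.

\bibitem{Mol}
Molchanov V.~F., {\it Poisson and Fourier transforms for tensor products.}
Funct. Anal. Appl. 49:4 (2015), 279--288.

\bibitem{Ner-over}
Neretin Yu.~A., {\it The action of an overalgebra on the Plancherel decomposition
and shift operators in the imaginary direction.} Izv. Math. 66:5 (2002),
1035--1046.

\bibitem{Ner-GL2}
Neretin Yu.~A., {\it The Fourier transform on the group $\GL_2(\R)$ and the action
of the overalgebra $\frgl_4$.} arXiv:1704.04018.

\bibitem{Ner-oper}
Neretin Yu.~A., {\it Operational calculus for the Fourier transform on the group
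$\GL(2,\R)$ and the problem about the action of an overalgebra in the Plancherel
decomposition.} Funct. Anal. Appl. 52:3 (2018); arXiv:1801.09398.

\bibitem{Ner-sphere}
Neretin Yu.~A., {\it Spherical harmonics, operators of multiplication by
coordinates, and infinitesimal conformal transformations.} arXiv:2609.27570.

\end{thebibliography}

\end{document}
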